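# How a minimal length scale can remove the phase transition of charged and rotating AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study charged anti-de Sitter (AdS) black holes in $\kappa$-deformed space-time when the energy $\varepsilon$ that controls the deformation follows the state of the black hole. Earlier work held $\varepsilon$ fixed, and we show that this only rescales the classical solution. For $\varepsilon$ proportional to the mass, we determine the phase structure to all orders in the minimal length, for arbitrary charge $Q$ and angular momentum $J$. There is exactly one critical point inside an explicit curve in the $Q$-$J$ plane, and no phase transition at any pressure outside it. For $J=0$ we obtain the critical point in closed form. The critical ratio falls from $3/8$ to zero, with a leading shift three times the fixed-$\varepsilon$ value. The ratio of the minimum inversion temperature to the critical temperature, previously found to stay at $1/2$, rises monotonically to about $0.629$. For $\varepsilon$ proportional to the temperature, criticality instead requires a minimum charge, and the same ratio falls to about $0.232$. In both cases the Joule–Thomson cooling region shrinks.

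## 1 Introduction

Black holes carry entropy and emit thermal radiation [1, 2], and in AdS space they undergo phase transitions [3]. At fixed charge, the Reissner–Nordström (RN) AdS black hole has a first-order transition between small and large horizons [4]. When the cosmological constant is treated as a pressure [5], this transition ends at a critical point with the Van der Waals ratio $P_cv_c/T_c=3/8$ [6]. Its Joule–Thomson expansion supplies a second pure number, $T_i^{\min}/T_c=1/2$ [7].

The transition survives rotation [8]. The critical point of the Kerr–Newman (KN) AdS black hole was located numerically in [9], and was recently proved to be unique and non-degenerate [10].

One way to bring a minimal length $a>0$ into this picture is the $\kappa$-deformed space-time [11],
$$[\hat x^i,\hat x^j]=0,\qquad [\hat x^0,\hat x^i]=ia\,\hat x^i. \tag{1.1}$$
Using the deformed metric of [12], which depends on an energy $\varepsilon$, Panja and Shi [13] found for the RN AdS black hole
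$$\frac{P_cv_c}{T_c}\simeq\frac38(1-2a\varepsilon),\qquad \frac{T_i^{\min}}{T_c}=\frac12, \tag{1.2}$$
with a critical point for every charge. A different $\kappa$-deformed geometry, sourced by a smeared mass, has since been studied further [14–16]. For that geometry the two ratios are $0.370$ and $0.493$, independently of $a$ [14, 15].

In [13], $\varepsilon$ is said to be related to the black hole mass, but it is held constant in every derivative. Tying the probe energy to the black hole is an established idea in gravity's rainbow [17–19], where the criticality and throttling of charged AdS black holes have also been examined [20, 21]. To our knowledge, its consequences for the metric of [13] have not been worked out.

In this work we derive those consequences exactly, and we include rotation. Our main result extends the uniqueness theorem of [10] to non-zero deformation and locates the sharp boundary beyond which the transition is absent.

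Section 2 describes the metric and the choice of $\varepsilon$. Section 3 reduces thermal stability to the shape of one function and establishes that shape. Section 4 treats criticality, section 5 treats the Joule–Thomson expansion, and section 6 concludes. We set $G=\hbar=c=1$ and take $Q\ge0$.

## 2 $\kappa$-deformed metric and the probe energy

The deformed RN AdS line element of [13] is
$$d\tilde s^2=-f\,dt^2+\lambda^2\Big(\frac{dr^2}{f}+r^2d\Omega^2\Big),\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{L^2},\qquad \lambda=e^{-2a\varepsilon}. \tag{2.1}$$
It results from replacing $dx^i$ by $\lambda\,dx^i$ in the classical metric. We apply the same replacement to the KN AdS metric, as is done in gravity's rainbow [17]. For $J\neq0$ this is a definition of the model, which we do not derive from Eq. (1.1). The results at $J=0$ do not depend on it.

In either case the deformed metric is $\lambda^2$ times the classical one written in the time $t/\lambda$. The Euclidean period of $t$ is therefore multiplied by $\lambda$, and the Hawking temperature is
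$$T=T_0/\lambda, \tag{2.2}$$
where a subscript $0$ marks undeformed quantities.

Suppose first that $\varepsilon$ is constant. In the coordinate $\rho=\lambda r$, Eq. (2.1) is exactly the classical RN AdS metric with parameters $(\lambda M,\lambda Q,\lambda L)$. Such absorption of constant factors is familiar from [17]. Write $P=3/(8\pi L^2)$ and $v=2r_+$, as in [13]. The pressure and specific volume of the rescaled geometry are $P/\lambda^2$ and $\lambda v$, and with these the critical ratio is exactly $3/8$. The shift in Eq. (1.2) thus amounts to a change in the unit of temperature, which also explains why $T_i^{\min}/T_c$ is unaffected.

To alter the phase diagram, $\lambda$ must vary from state to state. We regard $M,Q,J,P,v$ as the quantities measured by low-energy probes, for which $\lambda\to1$, and consider two prescriptions:
$$\text{mass:}\quad \varepsilon=\xi M,\quad\lambda=e^{-\alpha M};\qquad\qquad \text{thermal:}\quad \varepsilon=\xi T,\quad\lambda=e^{-bT}. \tag{2.3}$$
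Here $\xi>0$ is a constant, and $\alpha$ and $b$ denote $2a\xi$ in the respective cases. The first prescription is the simplest form of the identification mentioned in [13], and it is our main subject. The second uses the typical energy of a Hawking quantum, following [18, 19].

## 3 Modified thermodynamics and stability analysis

Let $s=S_0/\pi$, $p=1/L^2$ and $N=Q^4+4J^2>0$. The KN AdS mass formula [8] and the classical temperature are
$$F\equiv4M^2=p^2s^3+2ps^2+(1+2pQ^2)s+2Q^2+4J^2p+\frac Ns,\qquad T_0=\frac{F'}{8\pi M}. \tag{3.1}$$
A prime denotes $\partial_s$, and $Q,J$ are fixed throughout. We will use
$$F''=6p^2s+4p+\frac{2N}{s^3}>0,\qquad F'''=6\Big(p^2-\frac N{s^4}\Big),\qquad F''''=\frac{24N}{s^5}. \tag{3.2}$$
Since $F$ is convex, the black holes occupy $s>s_e$, where $F'(s_e)=0$. On this range $M$ increases with $s$ and can serve as a coordinate along an isobar.

We take the enthalpy to be $H=M$ and obtain the entropy from the first law at fixed $P$,
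$$dS=dM/T=\lambda\,dS_0. \tag{3.3}$$
The integration constant plays no role below. For constant $\lambda$, these $H$ and $S$ are those of [13] divided by $\lambda$, which changes neither the phase diagram nor the Joule–Thomson coefficient.

In the mass prescription $T=e^{\alpha M}T_0$, so the heat capacity is
$$C_P=\frac1{T(\alpha-K)},\qquad K\equiv-\Big(\frac{\partial\ln T_0}{\partial M}\Big)_P=\frac{\Psi}{MF'^2},\qquad \Psi\equiv F'^2-2FF''. \tag{3.4}$$
A black hole is unstable precisely when $K>\alpha$. The function $K$ does not involve the deformation, and we now establish three of its properties for $p\geq0$.

**(i) The set where $K>0$ is an interval, possibly empty.** We use the identity $\Psi'=-2FF'''$, on which the undeformed analysis of [10] also rests. For $p>0$ it shows that $\Psi$ increases up to $s_0=(N/p^2)^{1/4}$ and decreases afterwards. Moreover $\Psi(s_e)=-2FF''<0$, and $\Psi\simeq-3p^4s^4$ at large $s$. Hence $K$ is positive on at most one interval, and vanishes at its ends.

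For $p=0$, $\Psi$ increases to $1$. The interval is then a half-line, and $K\to0$ at infinity.

**(ii) On this interval $K$ has one stationary point, a non-degenerate maximum.** Define
$$\mathcal D=M\partial_M=\frac{2F}{F'}\partial_s,\qquad \gamma=\frac{2FF''}{F'^2},\qquad h=\frac{4F^2F'''}{F'^3}.$$
Then $MK=1-\gamma$, and differentiation gives
$$\mathcal D\gamma=2\gamma(1-\gamma)+h,\qquad \mathcal Dh=(4-3\gamma)h+\frac{8F^3F''''}{F'^4},\qquad M^2\partial_MK=-(1-\gamma)(1+2\gamma)-h. \tag{3.5}$$
At a stationary point with $K>0$ we therefore have
$$0<\gamma<1,\qquad h=-(1-\gamma)(1+2\gamma)<0,\qquad \mathcal D\gamma=-(1-\gamma). \tag{3.6}$$
Applying $\mathcal D$ to the last relation in Eq. (3.5) at that point yields
$$M^3\partial_M^2K=(1-\gamma)(5+\gamma-6\gamma^2)-\frac{8F^3F''''}{F'^4}. \tag{3.7}$$

To bound the last term, put $n=sF'/F$. The inequality $h<0$ means $p^2s^3<N/s$, so Eq. (3.1) gives $sF'-F<2ps^2$. Since $2ps^2<F$, we get $n<2$. Since also $2ps^2\le s^2F''/2=\gamma n^2F/4$, we get $n<1+\gamma$.

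Equation (3.2) gives $F''''\ge-4F'''/s$. It follows that
$$\frac{8F^3F''''}{F'^4}\ge-\frac{8h}{n}=\frac{8(1-\gamma)(1+2\gamma)}{n}>8(1-\gamma). \tag{3.8}$$
As $5+\gamma-6\gamma^2<6$, the right side of Eq. (3.7) is negative. Every stationary point is thus a strict maximum, and there can be only one. By the implicit function theorem, its value $K_{\max}(p)$ is smooth in $p$.

**(iii) $K_{\max}$ decreases strictly from $K_*\equiv K_{\max}(0)$ to zero at a finite pressure.** Split $F=\Gamma+Z$, where
$$\Gamma=\chi^2,\qquad \chi=s^{1/2}+Q^2s^{-1/2}+ps^{3/2},\qquad Z=4J^2(p+1/s).$$
Then
$$\Psi=-4\chi^3\chi''+Z'^2+2\Gamma'Z'-2\Gamma Z''-2Z\Gamma''-2ZZ''. \tag{3.9}$$
The $p$-derivative of the first term is $-12\Gamma(Q^2/s+ps)$, which is negative for $p>0$.

None of the other terms increases with $p$. Indeed, $Z'\le0$ and $Z''\ge0$ are independent of $p$, while $\Gamma,\Gamma',\Gamma'',Z$ are non-negative or increasing as needed: all four are non-decreasing in $p$, and $\Gamma'',Z\ge0$.

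So $\Psi$ decreases with $p$ at fixed $s$, whereas $M$ and $F'$ increase. Consequently $\partial_pK<0$ wherever $K>0$. A state with $K>0$ also remains a black hole as $p$ is lowered, because $F'=0$ would force $\Psi<0$. Hence $K_{\max}$ is strictly decreasing.

It remains to reach zero. At $s=s_0$, put $x=ps_0=p^{1/2}N^{1/4}$. Using $pQ^2\le x^2$, we find
$$0<F'=2x^2+4x+1+2pQ^2\le(2x+1)^2,\qquad F''=4p(2x+1),$$
$$pF\ge2x^3+2x^2+x\ge\tfrac12x(2x+1)^2.$$
Thus $\max_s\Psi\le(2x+1)^3(1-2x)$, which is negative for large $p$. The continuous decreasing function $\max_s\Psi$ therefore vanishes at a single value $p_0>0$.

Where $K>0$, the denominator in Eq. (3.4) obeys $MF'^2>8pMF$, and $F\ge2\sqrt N$. It stays away from zero near $p_0$, so $K_{\max}\to0$ as $p\to p_0$. For $p\ge p_0$ we have $K\le0$ everywhere.

## 4 Modified $P$-$V$ criticality and phase transitions

A critical point is a state where $\partial_MT=\partial_M^2T=0$ at fixed $P$. For $J=0$ this is the usual inflection point of an isotherm, since $T$ increases with $P$ at fixed $v$. In the mass prescription the conditions read $K=\alpha$ and $\partial_MK=0$. By (ii) they reduce to
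$$K_{\max}(p_c)=\alpha. \tag{4.1}$$
By (iii), this has one solution $p_c>0$ if $\alpha<K_*$, and none otherwise.

On every isobar, $T$ runs from $0$ to $\infty$. If $\alpha\ge K_*$, or if $p>p_c$, then $K<\alpha$ throughout and $T$ increases monotonically. If $p<p_c$, then $K=\alpha$ has exactly two roots. The temperature has one local maximum $T_1$, followed by one local minimum $T_2$.

In the latter case, place the black hole in a bath at temperature $T_b\in(T_2,T_1)$. The free energy $\mathcal G=M-T_bS$ obeys $\partial_M\mathcal G=1-T_b/T$ and has two minima, $M_s<M_l$. The difference $\mathcal G_l-\mathcal G_s$ is positive at $T_b=T_2$ and negative at $T_b=T_1$. Its derivative with respect to $T_b$ is $-(S_l-S_s)<0$, so it vanishes exactly once. This proves our main result.

> *Let $\varepsilon=\xi M$ and $(Q,J)\neq(0,0)$. If $\alpha<K_*(Q,J)$, there is exactly one critical point. There is exactly one first-order transition on each isobar with $P<P_c$, and none for $P>P_c$. If $\alpha\ge K_*(Q,J)$, every black hole has $C_P>0$ and there is no transition at any $P>0$.*

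Near the critical point, $\alpha-K\simeq c_1(p-p_c)+c_2(M-M_c)^2$ with $c_1,c_2>0$, by (ii) and (iii). This is the ordinary mean-field cusp, with $M_l-M_s\propto(P_c-P)^{1/2}$.

Every state with $K\ge\alpha$ has $\alpha M\le1-\gamma<1$. In the range $\alpha M<1$, the enthalpy $\lambda M$ used in [13] increases with $M$. That choice therefore gives the same spinodals, critical points and threshold.

We next compute the threshold. At $p=0$, let $\nu=N/s^2$. Then
$$\gamma=\frac{4\nu F}{s(1-\nu)^2},\qquad h=-\frac{3\gamma^2(1-\nu)}{2\nu},$$
and Eq. (3.6) gives $\nu=3\gamma^2/(2+2\gamma-\gamma^2)$. Since $K_*^2F=4(1-\gamma)^2$, it follows that
$$K_*^2s=\frac{12\gamma(2+2\gamma-\gamma^2)}{(1+2\gamma)^2}.$$
We substitute this in $2Q^2=F-s(1+\nu)$ and $N=\nu s^2$. The boundary $K_*=\alpha$ is then the curve
$$\alpha^2Q^2=2(1-\gamma)^2-\frac{12\gamma(1+\gamma+\gamma^2)}{(1+2\gamma)^2},\qquad \alpha^4(Q^4+4J^2)=\frac{432\,\gamma^4(2+2\gamma-\gamma^2)}{(1+2\gamma)^4}. \tag{4.2}$$
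The transition exists inside this curve, because $K_*(cQ,c^2J)=K_*(Q,J)/c$.

The first expression in Eq. (4.2) decreases with $\gamma$ and the second increases. The curve runs from $J=0$, at $\gamma=1-\sqrt3/2$, to $Q=0$, at the root $\gamma\approx0.1718$ of $4\gamma^4-10\gamma^3-9\gamma^2-4\gamma+1=0$. Its end points are
$$Q_{\max}=\frac{\sqrt{6\sqrt3-9}}{2\alpha}\approx\frac{0.590}{\alpha},\qquad |J|_{\max}\approx\frac{0.258}{\alpha^2}. \tag{4.3}$$

For $J=0$ the critical point itself can be found in closed form. Define
$$u=8\pi Pr_+^2,\qquad w=Q^2/r_+^2,\qquad A=1+u-w,\qquad B=1-u-3w.$$
With $D=r_+\partial_{r_+}$ at fixed $P$, we have $DA=A-B$ and $DB=6w-2u=4-3A-B$. Also $DM=r_+A/2$, and
$$T_0=\frac{A}{4\pi r_+},\qquad M=\frac{r_+(4-B)}6,\qquad K=\frac{2B}{r_+A^2},\qquad \frac{Pv}{T}=\lambda\,\frac uA. \tag{4.4}$$
The condition $DK=0$ is the conic $3A^2+4AB-2B^2=4A$. We parametrize it by $z=B/A$ and introduce
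$$\Delta=3+4z-2z^2,\qquad E=1+2z-2z^2,\qquad U=3-6z+2z^2.$$
Then $A=4/\Delta$, $u=U/(2\Delta)$ and $w=E/(2\Delta)$. The condition $K=\alpha$ gives $\alpha r_+=z\Delta/2$.

Since $0<B<A$ and $u>0$, the range of the parameter is $0<z<z_*=(3-\sqrt3)/2$. The charge and the critical mass are given by
$$\alpha^2Q^2=\frac{z^2\Delta E}{8},\qquad m\equiv\alpha M_c=2a\varepsilon_c=z+z^2-\frac23z^3. \tag{4.5}$$
The derivative
$$\frac{d(\alpha^2Q^2)}{dz}=\frac34\,z(1-z)(1+2z)(1+4z-2z^2) \tag{4.6}$$
is positive. So $z$ labels the charges $0<Q<Q_{\max}$ one to one, and $z_*$ reproduces Eq. (4.3). The critical point is
$$P_c=\frac{UE}{32\pi Q^2\Delta^2},\qquad v_c=2Q\sqrt{\frac{2\Delta}{E}},\qquad T_c=\frac{e^{m}\sqrt E}{\sqrt2\,\pi Q\,\Delta^{3/2}}, \tag{4.7}$$
and the critical ratio, to all orders in $a$, is
$$\boxed{\ \frac{P_cv_c}{T_c}=\frac{3-6z+2z^2}{8}\,\exp\Big(-z-z^2+\frac23z^3\Big)\ } \tag{4.8}$$
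Both factors decrease with $z$. The ratio falls from $3/8$ in the commutative limit $z\to0$ to zero at $Q_{\max}$, where the critical point reaches $P=0$.

For small deformation,
$$\frac{P_cv_c}{T_c}\simeq\frac38(1-6a\varepsilon_c),\qquad P_c\simeq\frac{1-\frac{16}3a\varepsilon_c}{96\pi Q^2},\qquad T_c=\frac{1+O(a^2\varepsilon_c^2)}{3\sqrt6\,\pi Q}. \tag{4.9}$$
The shift of the ratio is three times that in Eq. (1.2). At first order it is the critical pressure that moves while the critical temperature stays fixed, the reverse of the behavior found in [13].

The extra suppression is not special to a linear $\varepsilon(M)$. Keep $J=0$ and let $\varepsilon(M)$ be any function with $\mathcal D\varepsilon>0$ and $\mathcal D^2\varepsilon\ge0$. At a critical point, $MK=2a\mathcal D\varepsilon>0$ and $\mathcal D(MK)=2a\mathcal D^2\varepsilon\ge0$.

Equation (4.4) gives $MK=B(4-B)/(3A^2)$. The first condition therefore implies $0<B<1$, and the second becomes
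$$\frac{4-2B}{B(4-B)}\,DB\ge\frac{2(A-B)}{A}>0.$$
Thus $u<3w$ and $u+3w<1$. These imply $u<1/2$, hence $5u+3w<3$, which is the statement $u/A<3/8$. Every critical point therefore satisfies
$$\frac{P_cv_c}{T_c}<\frac38\,e^{-2a\varepsilon_c}. \tag{4.10}$$
The fixed-$\varepsilon$ value is a strict upper bound for this whole class. The class contains every positive power of $M$. It also contains the choice $\varepsilon=\lambda M$, the enthalpy of [13], for which $\mathcal D\varepsilon=\varepsilon/(1+2a\varepsilon)$.

The existence of a threshold, by contrast, depends on how fast $\varepsilon$ grows. There is no transition whenever $2a\,d\varepsilon/dM\ge K_*$ for all $M$. For $\varepsilon=\lambda M$ the growth is only logarithmic, and there is no threshold. At $P=0$ one has $MK=1-4w^2/(1-w)^2$, which exceeds $2a\mathcal D\varepsilon=1-1/(1+2a\varepsilon)$ at large $r_+$. An unstable branch then exists at low pressure for every $Q$.

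Finally we turn to the thermal prescription, where Eq. (2.2) becomes $Te^{-bT}=T_0$. On the branch that has a commutative limit,
$$bT=\eta(bT_0),\qquad \eta(y)\equiv-W_0(-y),\qquad 0<y<1/e, \tag{4.11}$$
with $W_0$ the principal Lambert function. Since $\eta$ is increasing, a critical point must be the classical one, for any $Q$ and $J$. It exists exactly when $bT_{c,0}<1/e$. For $J=0$ this gives
$$Q>Q_{\min}=\frac{e\,b}{3\sqrt6\,\pi},\qquad \frac{P_cv_c}{T_c}=\frac38e^{-bT_c}\in\Big(\frac{3}{8e},\frac38\Big). \tag{4.12}$$

## 5 Deformed Joule–Thomson expansion

Throttling takes place at constant $M$, and its coefficient is $\mu=(\partial T/\partial P)_M$. For any $\lambda(M,T)$ and any $Q,J$, differentiating $T\lambda=T_0$ gives
$$\mu=\frac{\mu_0}{\partial_T(T\lambda)}. \tag{5.1}$$
The denominator equals $\lambda$ in the mass prescription and $\lambda(1-bT)$ in the thermal one. Both are positive, so the deformation never changes whether a given black hole cools or heats. It changes only the temperature assigned to that black hole.

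For $J=0$ the classical coefficient is $\mu_0=4r_+(2+u-3w)/(3A)$ [7]. Inversion occurs at $u=3w-2$, that is, along
$$P_i=\frac{w(3w-2)}{8\pi Q^2},\qquad T_{i,0}=\frac{(2w-1)\sqrt w}{4\pi Q},\qquad M_i=\frac{Q(6w+1)}{6\sqrt w},\qquad w>\frac23. \tag{5.2}$$
The deformed inversion temperature is $T_i=e^{\alpha M_i}T_{i,0}$ in the mass prescription and $T_i=\eta(bT_{i,0})/b$ in the thermal one. Both exceed $T_{i,0}$.

Black holes larger than the inversion radius cool. At pressures above the classical critical one, where the $T$-$P$ plane labels states uniquely, the cooling region is therefore $T>T_i(P)$. Raising the inversion curve makes this region smaller. The same holds at fixed $\varepsilon$, where the upward shift was interpreted in [13] as an enlargement.

All three functions in Eq. (5.2) increase with $w$, so $T_i$ is least at $w=2/3$. There $M_i=5Q/(2\sqrt6)$ and $T_{i,0}=1/(6\sqrt6\,\pi Q)$. For the mass prescription, Eq. (4.7) then gives
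$$\boxed{\ R\equiv\frac{T_i^{\min}}{T_c}=\frac{\Delta^{3/2}}{6\sqrt{3E}}\,\exp\Big(\frac{5\alpha Q}{2\sqrt6}-m\Big)\ } \tag{5.3}$$
with $\alpha Q$ and $m$ as in Eq. (4.5).

To show that $R$ increases with $z$, we use $dm/dz=E$ to compute
$$\frac{d\ln(QT_c)}{dz}=E+\frac{1-2z}{E}-\frac{6(1-z)}{\Delta}=\frac{4z(2-z)(1-z^2)(1+4z-2z^2)}{E\Delta}.$$
Together with Eq. (4.6), this gives
$$\frac{d\ln R}{dz}=\frac{(1-z)(1+4z-2z^2)}{E\Delta}\Big[\frac{5\sqrt3}{8}(1+2z)\sqrt{E\Delta}-4z(2-z)(1+z)\Big]. \tag{5.4}$$
The second term in the bracket is at most $9z$. For the first, $12z_*^2<5$ implies
$$E\Delta=3+10z-12z^3+4z^4>3+5z.$$
Using $3>6z^2$ and $17z+20z^3\ge2\sqrt{340}\,z^2>36z^2$, we obtain
$$(1+2z)^2E\Delta>3+17z+32z^2+20z^3>74z^2.$$
The square of the first term thus exceeds $\frac{75}{64}\cdot74z^2>81z^2$, and the bracket is positive.

Hence $R$ increases strictly with $\alpha Q$. It starts as $R\simeq\frac12(1+\frac54a\varepsilon_c)$ and obeys the sharp bounds
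$$\frac12<R<\frac{3^{1/4}(2+\sqrt3)}{6}\exp\Big(\frac{5\sqrt{6\sqrt3-9}}{4\sqrt6}-\frac{\sqrt3}{2}\Big)\approx0.629. \tag{5.5}$$
The inversion curve persists for $Q\ge Q_{\max}$, although the critical point is gone. Inversion without criticality has also been reported for a different $\kappa$-deformed geometry [16].

In the thermal prescription, $R=\eta(y/2)/\eta(y)$ with $y=bT_{c,0}$. The logarithmic derivative $d\ln\eta/d\ln y=1/(1-\eta)$ increases with $y$, so $R$ decreases strictly. It starts as $R\simeq\frac12(1-a\varepsilon_c)$ and obeys the sharp bounds
$$0.232\approx-W_0\Big(-\frac1{2e}\Big)<R<\frac12. \tag{5.6}$$

## 6 Conclusion

We have solved the $\kappa$-deformed thermodynamics of charged AdS black holes with a probe energy that follows the state of the black hole. The table summarizes the results for $J=0$. Each range starts at the commutative limit.

| Probe energy | Critical point exists for | $P_cv_c/T_c$ | $T_i^{\min}/T_c$ |
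|---|---|---|---|
| constant [13] | all $Q$ | $\frac38e^{-2a\varepsilon}$, a change of units | $1/2$ |
| $\xi M$ | $Q<Q_{\max}$ | falls from $3/8$ to $0$ | rises from $1/2$ to $0.629$ |
| $\xi T$ | $Q>Q_{\min}$ | falls from $3/8$ to $3/(8e)$ | falls from $1/2$ to $0.232$ |

Our findings are as follows. **First**, for $\varepsilon=\xi M$ the phase diagram is determined for every charge and angular momentum, and the Van der Waals transition exists only inside the curve (4.2). **Second**, the exact critical ratio is Eq. (4.8), and the fixed-$\varepsilon$ value is a strict upper bound for a broad class of mass dependences. **Third**, $T_i^{\min}/T_c$ departs from $1/2$ at first order in $a$. No change of units can produce this departure, and its sign distinguishes the two prescriptions.

These statements are exact within the effective metric (2.1) and its rotating extension. The relation between $\varepsilon$ and the black hole is an input of the model. The thresholds lie at $a\varepsilon$ between about $0.4$ and $0.5$, where corrections to that metric could matter, whereas the leading shifts need only $a\varepsilon\ll1$. Deriving the probe energy and the rotating metric directly from the $\kappa$-deformed algebra remains open.

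## References

1. J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973).
2. S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
3. S. W. Hawking and D. N. Page, Commun. Math. Phys. **87**, 577 (1983).
4. A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **60**, 064018 (1999).
5. D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. **26**, 195011 (2009).
6. D. Kubizňák and R. B. Mann, JHEP **07**, 033 (2012).
7. Ö. Ökcü and E. Aydıner, Eur. Phys. J. C **77**, 24 (2017).
8. M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quant. Grav. **17**, 399 (2000).
9. P. Cheng, S.-W. Wei and Y.-X. Liu, *Critical phenomena in the extended phase space of Kerr-Newman-AdS black holes*, arXiv:1603.08694.
10. B.-H. Lee, H. Lee and S. Thakur, *Complex spinodals and supercritical crossovers in Kerr-Newman-AdS$_4$ black holes*, arXiv:2610.24978.
11. J. Lukierski, A. Nowicki, H. Ruegg and V. N. Tolstoy, Phys. Lett. B **264**, 331 (1991).
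12. E. Harikumar and N. S. Zuhair, Int. J. Mod. Phys. A **32**, 1750072 (2017).
13. S. K. Panja and Y. Shi, *How a minimal length scale modifies thermodynamics of RN AdS Black Holes*, arXiv:2607.10964.
14. A. N. Kumara, V. Rajagopal and P. Wu, Phys. Lett. B **880**, 140724 (2026), arXiv:2604.08629.
15. V. Rajagopal and P. Wu, *Joule Thomson expansion of $\kappa$-deformed Schwarzschild-AdS black hole*, arXiv:2608.22791.
16. F. Ahmed, A. Al-Badawi, İ. Sakallı and E. Sucu, *Geodesics and thermodynamics of a $\kappa$-deformed anti-de Sitter black hole surrounded by a quintessence field*, arXiv:2609.01704.
17. J. Magueijo and L. Smolin, Class. Quant. Grav. **21**, 1725 (2004).
18. Y. Ling, X. Li and H. Zhang, Mod. Phys. Lett. A **22**, 2749 (2007).
19. Y. Gim and W. Kim, *Hawking, fiducial, and free-fall temperatures of black hole on gravity's rainbow*, arXiv:1509.06846.
20. P. Li et al., *Thermodynamics of charged AdS black holes in rainbow gravity*, arXiv:1806.00361.
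21. D. Mahdavian Yekta, A. Hadikhani and Ö. Ökcü, Phys. Lett. B **795**, 521 (2019).
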